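\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{asmpt}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sch}{\mathscr{S}}
\renewcommand{\P}{\mathfrak{P}}
\renewcommand{\d}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
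\newcommand{\dslash}{d\hspace{-0.4em}{ }^-\hspace{-0.2em}}

\begin{document}

\title{\textsf{\textbf{Fourier-integral-operator products for first-order
hyperbolic pseudodifferential equations: optimal convergence in
$L^p$-Sobolev and Besov spaces}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Products of thin-slab propagators, the operators with symbol
$\exp[-\Delta a]$, are known to approximate the solution operator of
$\d_z+a(z,x,D_x)$ in $L^2$-Sobolev spaces. We show that in $L^p$ such a
product loses only $s_p=(n-1)|1/p-1/2|$ derivatives, however many factors it
has and however the damping degenerates. With $s_p+r$ derivatives,
$0\le r\le1$, the error is $O(\eps^r)$ in operator norm, where $\eps$ is the
step plus the quadrature error of the symbol. No continuity in $z$ is needed.
The loss, the rate and the range of $r$ are all optimal.\\

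\noindent
\emph{AMS subject classification: 35L05, 35S10, 35S30, 42B20, 86A15.}
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}
Let $a(z,x,\xi)$, $0\le z\le Z$, be first-order symbols on $\R^n$ with
homogeneous principal part $-ib+c$, where $b$ is real and $c\ge0$. Our subject
is the solution operator $U(z,0)$ of
\begin{align}
\d_zu+a(z,x,D_x)u&=0,\qquad 0<z\le Z,\label{eq:cauchy}\\
u|_{z=0}&=u_0.\label{eq:data}
\end{align}
In seismic imaging this is a one-way wave equation, with depth $z$ and damping
$c$. Cut $[0,z]$ at points $0=z_0<\dots<z_N=z$, and on the $k$th slab, of
thickness $\Delta_k$, replace $a$ by a symbol $a_k$ independent of $z$. The
thin-slab propagator
\[
\G_ku(x)=\int\exp[ix\cdot\xi-\Delta_ka_k(x,\xi)]\,\hat u(\xi)\,\dslash\xi
\]
is an explicit Fourier integral operator (FIO) with complex phase, and
$\W_\P=\G_N\cdots\G_1$ is an Ansatz for $U(z,0)$. The usual choices for $a_k$
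are the \emph{frozen} symbol $a(z_{k-1},\cdot)$ and the \emph{average} of $a$
over the slab. Put $\Delta_\P=\max\Delta_k$. Le Rousseau \cite{LR06} proved that
\begin{equation}\label{eq:LR}
\|\W_\P-U(z,0)\|_{(H^{s+1},H^s)}\le C\Delta_\P^{1/2},
\end{equation}
for frozen symbols if $a$ is Lipschitz in $z$, and for averaged symbols if $a$
is continuous. In \cite{LR07} he obtained convergence of order $\theta$ for
symbols of H\"older class $\mathscr C^{0,\theta}$ in $z$, again in Sobolev
spaces over $L^2$.

Here we determine the order of convergence for every $p$ and every loss of
derivatives. Section~\ref{sec:1} sets out the assumptions, under which $a$ is
only bounded and measurable in $z$. Sections~\ref{sec:2} and \ref{sec:3} deal
with stability. In $L^2$ it follows from the bound $\|\G_k\|\le1+C\Delta_k$ of
\cite{LR06}. This has no analogue in $L^p$, where one factor can already lose
\[
s_p=(n-1)\Big|\frac1p-\frac12\Big|
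\]
derivatives. We prove that the whole product loses no more than this,
uniformly in $N$ (Theorem~\ref{th:stab}). The key is a bound $1+C\Delta$ for
all the moments of a wave packet (Proposition~\ref{prop:moments}).

The main result is obtained in Section~\ref{sec:4} (Theorem~\ref{th:main}):
\begin{equation}\label{eq:intro}
\|\W_\P-U(z,0)\|_{(H^{s+s_p+r,p},H^{s,p})}
\le C\Big(\Delta_\P+\sup_{t\le z}\Big|\int_0^t(a_\P-a)\Big|\Big)^r,
\end{equation}
for $s\in\R$, $1<p<\infty$ and $0\le r\le1$. Here $a_\P$ is the step function
with values $a_k$, and $|\cdot|$ is a seminorm of $S^1$. The same holds in
Besov spaces for $1\le p\le\infty$. For $p=2$ and H\"older symbols we claim no
better order than that of \cite{LR07}. But already for $p=2$ the estimate
replaces regularity in $z$ by a quadrature error. Thus \eqref{eq:LR} holds with
$\Delta_\P$ in place of $\Delta_\P^{1/2}$ for frozen symbols of bounded
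variation, which allows interfaces, and for averaged symbols that are merely
bounded and measurable. If every ray is damped, no derivative is lost at all
(Proposition~\ref{prop:damped}).

Section~\ref{sec:5} shows that \eqref{eq:intro} is optimal in the class
considered. For one symbol independent of $z$, and for all $p$, the error is
comparable to $\Delta_\P^{\min(r,1)}$ if $r\ge0$ and is infinite if $r<0$
(Theorem~\ref{th:sharp}). In particular, convergence in the norm of
$L(H^s,H^s)$ is false in general.

Long products of FIOs with real phases go back to Kumano-go and Taniguchi
\cite{KT}. The microlocal behavior of the present Ansatz is studied in
\cite{LRH}, and versions for systems and for parabolic equations in
\cite{LRsys,ILR}. For a single FIO the exponent $s_p$ is due to Seeger, Sogge
and Stein \cite{SSS}, and to Ruzhansky \cite{Ru} for complex phases; we use the
Hardy space argument of \cite{SSS}. Nicola \cite{Ni} proved sharp $L^p$
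convergence of time slicing for Schr\"odinger equations by means of wave
packets. Our packets are those of C\'ordoba and Fefferman \cite{CF}. The
correction of a wave packet parametrix through a Volterra equation is used by
Smith \cite{Sm}, and the phase space analysis of evolutions whose symbols have
bounded second derivatives is developed by Tataru \cite{Ta}.

We write $\dslash\xi=(2\pi)^{-n}d\xi$, $\Op(q)=q(x,D_x)$, and $\#$ for the
composition of symbols. The global class $S^m$ has the seminorms
\[
|q|_{m,M}=\max_{|\mu|+|\nu|\le M}\ \sup_{x,\xi}\ \jp\xi^{|\nu|-m}
|\d_x^\mu\d_\xi^\nu q(x,\xi)|.
\]
The $L^2$ norm is $\|\cdot\|$, and $J$ is an arbitrarily large integer. By
$\chi$ we mean a smooth function with $0\le\chi\le1$, equal to $1$ on the unit
ball and supported in the ball of radius $2$.

Throughout, $\E^s$ is one of the scales
\[
H^{s,p}=\jp D^{-s}L^p,\quad 1<p<\infty,\qquad\text{or}\qquad
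B^s_{p,p_1},\quad 1\le p,p_1\le\infty,
\]
and $\|T\|_{(s',s)}$ is the best constant in
$\|Tu\|_{\E^s}\le C\|u\|_{\E^{s'}}$, $u\in\Sch$. We use two standard facts
\cite{Tr}. First, $\|\Op(q)\|_{(s+m,s)}\le C|q|_{m,M}$ for some $M$. Second,
the norm of $\E^s$ is equivalent to a supremum of pairings with Schwartz
functions, so that bounds pass to limits and integrals taken in $\Sch'$.

\section{The first-order equation and the approximation schemes}\label{sec:1}
Fix positive constants $K_M$, $M\in\N$. Let $\A$ be the set of symbols
$-ib+c+a^\flat$, where $b$ and $c$ are real and homogeneous of degree $1$ for
$|\xi|\ge1$, $c\ge0$, and
\[
|b|_{1,M}+|c|_{1,M}+|a^\flat|_{0,M}\le K_M,\qquad M\in\N .
\]
\begin{asmpt}\label{as:1}
For $0\le z\le Z$ we have $a(z)=a(z,\cdot)\in\A$, and $b$, $c$, $a^\flat$ are
measurable in $z$.
\end{asmpt}
This holds for the symbols of \cite{LR06}, and it is in force from now on. The
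energy estimate \cite[Lemma 23.1.1]{Ho} rests on the sharp G\aa rding
inequality and uses only bounds on $a(z)$. It holds uniformly for the bounded
generators $\Op(\chi(\delta\xi)a(z))$, whose evolution systems therefore
converge in $L(H^{s+2},H^s)$ as $\delta\to0$. The limit $U(z',z)$ is the
evolution system of \eqref{eq:cauchy}--\eqref{eq:data}. It is uniformly bounded
on each $H^s$, and Duhamel's formula holds for Lipschitz functions with values
in $H^\infty$.

\begin{definition}
A scheme $\P$ on $[0,z]$, $z\le Z$, consists of points $0=z_0<\dots<z_N=z$ and
symbols $a_1,\dots,a_N\in\A$. With $\Delta_k=z_k-z_{k-1}$ we set
\[
\G_k=\Op(e^{-\Delta_ka_k}),\qquad \W_k=\G_k\cdots\G_1,\qquad \W_0=I,
\qquad\W_\P=\W_N .
\]
With $a_\P=a_k$ on $[z_{k-1},z_k)$ we also set
\[
F(t)=\int_0^t(a_\P-a)(t')\,dt',\qquad
\eps_M(\P)=\Delta_\P+\sup_{0\le t\le z}|F(t)|_{1,M}.
\]
\end{definition}
For $0<\theta\le1$, we say that $a$ has bounded $1/\theta$-variation if, for
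each $M$, the sums $\sum_i|a(t_i)-a(t_{i-1})|_{1,M}^{1/\theta}$ over increasing
sequences $(t_i)$ are bounded. This includes $\mathscr C^{0,\theta}$ and, for
$\theta=1$, bounded variation.

\begin{lemma}\label{lem:quad}
Averaged schemes satisfy $\eps_M(\P)\le C_M\Delta_\P$. If $a$ has bounded
$1/\theta$-variation, frozen schemes satisfy $\eps_M(\P)\le C_M\Delta_\P^\theta$.
\end{lemma}
\begin{proof}
Averages of $a$ belong to $\A$, and for an averaged scheme $F(z_k)=0$ for all
$k$. For a frozen scheme let $o_k$ be the supremum of
$|a(t)-a(z_{k-1})|_{1,M}$ over the $k$th slab. H\"older's inequality gives
$|F(t)|_{1,M}\le\sum\Delta_ko_k\le\Delta_\P^\theta Z^{1-\theta}
(\sum o_k^{1/\theta})^\theta$.
\end{proof}

\section{The rescaled thin-slab propagator. Weighted estimates}\label{sec:2}
At the scale of a wave packet, a first-order symbol has bounded second
derivatives. We treat this situation first. Write $w=(x,\xi)$. For $d\in\N$,
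let $\T^d$ be the space of functions with
$|\d^\gamma q(w)|\le C_\gamma\jp w^d$ for all $\gamma$, and put
\[
\|v\|_d^2=\sum_L\sum_{j=0}^d\Big\|\frac{L^jv}{j!}\Big\|^2,\qquad
L\in\{x_1,\dots,x_n,D_1,\dots,D_n\}.
\]
This norm is equivalent to $\sum_{|\mu|+|\nu|\le d}\|x^\mu D^\nu v\|$
\cite[Chapter 2]{NR}.

\begin{definition}
A family of smooth functions $\alpha$ on $\R^{2n}$ has Property $(H)$ if,
uniformly in the family,
\[
\Re\alpha\ge-C,\qquad|\d^\gamma\alpha|\le C_\gamma\quad\text{for }|\gamma|\ge2 .
\]
It has Property $(H_0)$ if moreover $|\nabla\Im\alpha(0)|\le C$.
\end{definition}
No upper bound is imposed on $\Re\alpha(0)$ or $|\nabla\Re\alpha(0)|$. In this
section $0\le\Delta\le\Delta_0\le1$, where $\Delta_0$ depends only on $n$ and on
the bounds for the second and third derivatives of $\alpha$.

Write $\alpha=\sigma-i\beta$ with $\sigma,\beta$ real. Adding a fixed constant
to $\alpha$ multiplies $e^{-\Delta\alpha}$ by $1+O(\Delta)$, so in the proofs we
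assume $\sigma\ge0$. Landau's inequality $|\nabla\sigma|^2\le C\sigma$ then shows
that $|\Delta^{1/2}\nabla\sigma|^ke^{-\Delta\sigma}\le C_k$. Hence the functions
$(\Delta\d_j\sigma)^ke^{-\Delta\sigma}$ are bounded in $\T^0$ for each $k$, and
$q=e^{-\Delta\sigma}$ satisfies
\begin{equation}\label{eq:flat}
0\le q\le1,\qquad|\nabla q|\le C\Delta^{1/2},\qquad
|\d^\gamma q|\le C_\gamma\Delta\quad\text{for }|\gamma|\ge2 .
\end{equation}

The first lemma is the counterpart for Property $(H)$ of the norm estimate of
\cite{LR06}, and starts from the same change of variables.
\begin{lemma}\label{lem:L2}
Assume $(H)$. If $q$ is bounded in $\T^0$, then $\Op(qe^{i\Delta\beta})$ is
uniformly bounded on $L^2$. Moreover
$\|\Op(e^{-\Delta\alpha})v\|\le(1+C\Delta)\|v\|$.
\end{lemma}
\begin{proof}
Let $T=\Op(qe^{i\Delta\beta})$. We may take $q$ compactly supported, since
multiplication by $\chi(w/\rho)$, $\rho\to\infty$, preserves bounds in $\T^0$
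and, for $\Delta>0$, the bounds \eqref{eq:flat}. Write
\[
\beta(x,\xi)-\beta(y,\xi)=(x-y)\cdot h,\qquad
h=\int_0^1\d_x\beta(y+t(x-y),\xi)\,dt.
\]
All derivatives of $h$ of positive order are bounded. So
$\xi\mapsto\zeta=\xi+\Delta h$ is a global diffeomorphism, and the derivatives
of positive order of $\xi(x,y,\zeta)-\zeta$ are $O(\Delta)$. Therefore $TT^*$ is
the pseudodifferential operator with amplitude $A\mathcal J$, where
\[
A(x,y,\zeta)=q(x,\xi)\overline{q(y,\xi)},\qquad
\mathcal J=\det\d_\zeta\xi=1+O(\Delta)\ \text{ in }C_b^\infty(\R^{3n}).
\]
By the Calder\'on--Vaillancourt theorem, the $L^2$ norm of such an operator is
controlled by finitely many derivatives of its amplitude. This proves the first
assertion.

Now let $q$ satisfy \eqref{eq:flat}. Then so do $A$ and
$A_0(x,\zeta)=A(x,x,\zeta)$. We have
$A(x,y,\zeta)-A_0(\frac{x+y}2,\zeta)=(x-y)\cdot B$, where $B$ is an average of
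first derivatives of $A$. Integration by parts replaces this amplitude by
$i\operatorname{div}_\zeta B$, which is $O(\Delta)$ in $C_b^\infty$. By Taylor's
formula to second order, $A_0-A_0*(\pi^{-n}e^{-|w|^2})$ is also $O(\Delta)$ in
$C_b^\infty$. Thus, up to $O(\Delta)$ in norm, $TT^*$ has Weyl symbol
$A_0*(\pi^{-n}e^{-|w|^2})$. That operator has anti-Wick symbol $A_0$, so its
norm is at most $\sup|A_0|\le1$ \cite[Chapter 1]{NR}.
\end{proof}

\begin{lemma}\label{lem:weight}
Assume $(H_0)$. If $q$ is bounded in $\T^d$, then
$\|\Op(qe^{i\Delta\beta})v\|_l\le C\|v\|_{l+d}$ for every $l\in\N$.
\end{lemma}
\begin{proof}
Put $T_q=\Op(qe^{i\Delta\beta})$. As $\nabla\beta$ is bounded in $\T^1$, we have
$LT_q=T_{q'}$ with $q'$ bounded in $\T^{d+1}$. So we may take $l=0$, and argue by
induction on $d$, starting from Lemma~\ref{lem:L2}. Let
$\tilde x=x+\Delta\d_\xi\beta$. For small $\Delta_0$ the function
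$1+|\tilde x|^2+|\xi|^2$ is comparable to $\jp w^2$. Dividing by it we obtain
$q=q_0+\sum_j(\tilde x_jq_j+\xi_jq_j')$, with $q_0,q_j,q_j'$ bounded in
$\T^{d-1}$. The identities
\[
T_{\xi_jq_j'}=T_{q_j'}D_j,\qquad
T_{\tilde x_jq_j}=T_{q_j}x_j+iT_{\d_{\xi_j}q_j}
\]
complete the induction.
\end{proof}

The commutator of $L$ with $\Op(e^{-\Delta\alpha})$ involves
$\Delta\nabla\sigma\,e^{-\Delta\sigma}$, which is only $O(\Delta^{1/2})$. Terms
of this size cannot be summed over the slabs. We absorb them into a holomorphic
family of propagators.
\begin{proposition}\label{prop:moments}
Assume $(H_0)$. For every $d\in\N$,
\[
\|\Op(e^{-\Delta\alpha})v\|_d\le(1+C_d\Delta)\|v\|_d,\qquad v\in\Sch .
\]
\end{proposition}
\begin{proof}
Put $g=e^{-\Delta\alpha}$ and fix $L$. We have $[L,\Op(g)]=\Op(\d_Lg)$, where
$\d_L=i\d_{\xi_j}$ if $L=x_j$ and $\d_L=-i\d_{x_j}$ if $L=D_j$. Hence
\[
\frac{L^j}{j!}\Op(g)v=\sum_{l=0}^j\frac{\Op(\d_L^lg)}{l!}\,
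\frac{L^{j-l}v}{(j-l)!}.
\]
In the expansion of $\d_L^lg$, every term other than $(-\Delta\d_L\sigma)^lg$
has a factor $\Delta\d_L\beta$ or a factor $\Delta\d_L^k\alpha$ with $k\ge2$. The
powers of $\Delta\d_L\sigma$ are absorbed by $e^{-\Delta\sigma}$. So
\[
\d_L^lg=(-\Delta\d_L\sigma)^lg+\Delta q_le^{i\Delta\beta},\qquad
q_l\text{ bounded in }\T^l .
\]
By Lemma~\ref{lem:weight}, for $j\le d$,
\begin{equation}\label{eq:jet}
\Big\|\frac{L^j}{j!}\Op(g)v-v_j\Big\|\le C\Delta\|v\|_d,\qquad
v_j=\sum_{l=0}^j\frac{\Op((-\Delta\d_L\sigma)^lg)}{l!}\,\frac{L^{j-l}v}{(j-l)!}.
\end{equation}

The functions $\alpha+\tau\d_L\sigma$, with $\tau\in\mathbb C$ and $|\tau|<2$,
have Property $(H)$, because their real parts are at least
$\sigma-C\sigma^{1/2}$. By Lemma~\ref{lem:L2}, the operator
$G(\tau)=\Op(\exp[-\Delta(\alpha+\tau\d_L\sigma)])$ has norm at most $1+C\Delta$
on $L^2$. The function
\[
\tau\longmapsto G(\tau)\sum_{j=0}^d\tau^j\frac{L^jv}{j!}
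\]
is holomorphic at each $x$ and bounded in $L^2\cap L^\infty$, hence holomorphic
with values in $L^2$. Its first Taylor coefficients are $v_0,\dots,v_d$.
Parseval's formula on $|\tau|=1$ gives
\[
\sum_{j=0}^d\|v_j\|^2\le(1+C\Delta)^2\sum_{j=0}^d\Big\|\frac{L^jv}{j!}\Big\|^2 .
\]
We sum over $L$ and use \eqref{eq:jet}.
\end{proof}

We next show that long products decay with the damping at the origin.
\begin{proposition}\label{prop:decay}
Let $\alpha_1,\dots,\alpha_N$ belong to a family with Property $(H_0)$, and let
$0\le\Delta_k\le\Delta_0$, $\sum\Delta_k\le Z$. Let $q_1,\dots,q_N$ be bounded in
$\T^d$, with $q_k=1$ except for at most $l$ indices. Put
$\Gamma=\sum\Delta_k|\Re\alpha_k(0)|$. Then, for $v\in\Sch$ and every $J$,
\[
\Op(q_Ne^{-\Delta_N\alpha_N})\cdots\Op(q_1e^{-\Delta_1\alpha_1})v
=O\big((1+\Gamma)^{-J}\big)\quad\text{in }\Sch,
\]
uniformly in $N$ and in the $\alpha_k$, $\Delta_k$, $q_k$.
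\end{proposition}
\begin{proof}
For $J=0$, apply Lemma~\ref{lem:weight} to the exceptional factors and
Proposition~\ref{prop:moments} to the others. For general $J$ we may assume
$\sigma_k\ge0$ and $\Gamma\ge1$. Taylor's formula and Landau's inequality give
$\sigma_k(w)\ge\frac12\sigma_k(0)-K|w|^2$, where $K$ depends only on $n$ and the
second derivatives. Set
\[
\rho=\Gamma^{1/4},\qquad f(w)=K|w|^2(1-\chi(w/\rho)),
\]
and let $\Pi(t)$ be the product with each $\alpha_k$ replaced by $\alpha_k+tf$,
$0\le t\le1$. These functions have Property $(H_0)$ uniformly. So do the
functions $\alpha_k+f-\frac12\sigma_k(0)+4K\rho^2$, whose real parts are
nonnegative. The case $J=0$, applied to the latter, yields
\[
\Pi(1)v=O\big(\exp[-\Gamma/2+4KZ\Gamma^{1/2}]\big)\quad\text{in }\Sch.
\]
Next, $\Pi'(t)=-\sum\Delta_k\Pi_k(t)$, where $\Pi_k$ is the product with $q_k$
replaced by $fq_k$. Since $f=0$ for $|w|\le\rho$, the function $\rho^{4J}f$ is
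bounded in $\T^{4J+2}$. The case $J=0$, with $l+1$ exceptional factors, gives
$\Pi'(t)v=O(\Gamma^{-J})$. Integrating in $t$ we obtain the bound for $\Pi(0)v$.
\end{proof}

\section{Products of thin-slab propagators. Regularity in $L^p$}\label{sec:3}
We consider diffeomorphisms $\kappa:(y,\eta)\mapsto(y^*,\eta^*)$ of
$\R^n\times(\R^n\setminus0)$ that commute with positive dilations in $\eta$. Such
a map is \emph{$R$-admissible} if
\[
\eta^*\cdot dy^*=\eta\cdot dy,\qquad|y^*-y|\le R,\qquad
R^{-1}|\eta|\le|\eta^*|\le R|\eta|,
\]
and the first derivatives of $\kappa$ and $\kappa^{-1}$ are bounded by $R$ at unit
covectors. It is then symplectic and preserves volume. Wave packets are written
\[
P^\lambda_{y,\eta}v(x)=\lambda^{n/4}e^{i\eta\cdot(x-y)}\,v(\lambda^{1/2}(x-y)).
\]
\begin{definition}
A profile is a smooth map $(y,\eta)\mapsto v_{y,\eta}\in\Sch$ that vanishes for
$|\eta|$ below a positive constant, and such that
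$(\eta\cdot\d_\eta)^lv_{y,\eta}$ is bounded in $\Sch$ for each $l$. A packet
operator of order $m$ is an operator
\begin{equation}\label{eq:packet}
Tf=\iint\lambda^m\,\big(f,P^\lambda_{y,\eta}v'_{y,\eta}\big)_{L^2}\;
P^\lambda_{y^*,\eta^*}v_{y,\eta}\ dy\,d\eta,\qquad\lambda=|\eta|,
\end{equation}
where $\kappa$ is admissible and $v$, $v'$ are profiles.
\end{definition}
For $f\in\Sch$ the integral converges in $\Sch$.

\begin{proposition}\label{prop:packet}
A packet operator of order $m$ satisfies $\|T\|_{(s+m+s_p,s)}\le C$ for every
$s$. The constant depends on $T$ only through $m$, $R$ and the bounds on the
profiles.
\end{proposition}
\begin{proof}
\emph{Reductions.} The adjoint $T^*$ is a packet operator of order $m$ attached
to $\kappa^{-1}$. Indeed, we can integrate in $(y^*,\eta^*)$, and the change of
scale from $|\eta|$ to $|\eta^*|$ dilates the profiles by a factor that is
homogeneous of degree $0$ and bounded above and below. Next,
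\[
\jp D^sP^\lambda_{y,\eta}v=\lambda^sP^\lambda_{y,\eta}(\mu(D)v),\qquad
\mu(\Xi)=\lambda^{-s}\jp{\eta+\lambda^{1/2}\Xi}^s .
\]
Each derivative $\d_\Xi^\gamma(\eta\cdot\d_\eta)^l\mu$ is bounded for
$|\Xi|\le\lambda^{1/2}/2$, and is bounded by a power of $\jp\Xi$ elsewhere. So
$\jp D^{s_1}T\jp D^{s_2}$ is a packet operator of order $m+s_1+s_2$. It is thus
enough to show that operators of order $-s_p$ are bounded on $\E^0$.

\emph{The $L^2$ bound for $m=0$.} Let $u_{y,\eta}=P^{|\eta|}_{y,\eta}v_{y,\eta}$,
and let $\lambda_-\le\lambda_+$ be the numbers $|\eta|,|\eta'|$ in increasing
order. Localization in space and in frequency gives
\[
|(u_{y,\eta},u_{y',\eta'})|\le C(1+\lambda_-^{1/2}|y-y'|)^{-J}
(1+\lambda_+^{-1/2}|\eta-\eta'|)^{-J}.
\]
The last factor is $O(\lambda_+^{-J/2})$ if $\lambda_+\ge2\lambda_-$, so the
integral in $(y',\eta')$ is bounded. By Schur's test,
$g\mapsto\iint g\,u_{y,\eta}\,dy\,d\eta$ is bounded from $L^2(\R^{2n})$ to
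$L^2(\R^n)$. Now $T$ is composed of one such map, a volume-preserving change of
variables, and the adjoint of another such map.

\emph{Kernel bounds.} For $|\omega|=1$ and $(y^*,\omega^*)=\kappa(y,\omega)$, put
\begin{align*}
\operatorname{d}(x;y,\omega)&=|\omega^*\cdot(x-y^*)|+|x-y^*|^2,\\
\Phi(x,x';y,\omega)&=\omega^*\cdot(x-y^*)-\omega\cdot(x'-y).
\end{align*}
For a unit vector $\omega'$ with $|\omega'-\omega|\le1$ we claim that
\begin{equation}\label{eq:geom}
\operatorname{d}(x;x',\omega')\le
C\big(|\Phi|+|x-y^*|^2+|x'-y|^2+|\omega'-\omega|^2\big).
\end{equation}
Let $e=|x'-y|+|\omega'-\omega|$, and join $(y,\omega)$ to $(x',\omega')$ by a path
$(y_t,\omega_t)$ of unit covectors of length $O(e)$. Since $\kappa$ preserves
$\eta\cdot dy$,
\[
\frac d{dt}\,\omega_t^*\cdot(x-y_t^*)
=\dot\omega_t^*\cdot(x-y_t^*)-\omega_t\cdot\dot y_t .
\]
The final value of $\omega_t^*\cdot(x-y_t^*)$ is therefore
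$\Phi+O(e|x-y^*|+e^2)$, and \eqref{eq:geom} follows.

Write $T=\sum T_\Lambda$ by a smooth dyadic partition $\lambda\sim\Lambda$ in
\eqref{eq:packet}, and set $\eta=\lambda\omega$. The phase in the kernel
$K_\Lambda(x,x')$ of $T_\Lambda$ is $\lambda\Phi$. After integrations by parts, the
integral in $\lambda$ is at most
\[
C\Lambda^{m+3n/2}\big(1+\Lambda(|\Phi|+|x-y^*|^2+|x'-y|^2)\big)^{-2J}.
\]
A derivative in $x'$ costs a factor $\Lambda$. Using \eqref{eq:geom} with
$\omega'=\omega$ and integrating in $y$, we find
\begin{equation}\label{eq:kernel}
|K_\Lambda|+\Lambda^{-1}|\nabla_{x'}K_\Lambda|\le C\Lambda^{m+n}
\int_{|\omega|=1}(1+\Lambda\operatorname{d}(x;x',\omega))^{-J}d\omega .
\end{equation}
The integral in $x$ of the last integrand is $O(\Lambda^{-(n+1)/2})$.

\emph{Besov spaces.} By \eqref{eq:kernel}, $T_\Lambda$ has norm
$O(\Lambda^{m+(n-1)/2})$ on $L^1$. By duality and interpolation it has norm
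$O(\Lambda^{m+s_p})$ on $L^p$, $1\le p\le\infty$. Take $m=-s_p$ and apply this to
$\jp D^{s_1}T_\Lambda\jp D^{s_2}$ with $s_1,s_2\in\{-2,2\}$. If $\Pi_\mu$ are the
Littlewood--Paley projections, $\Pi_\mu T_\Lambda\Pi_{\mu'}$ has norm at most
$C(\Lambda/\mu)^{s_1}(\Lambda/\mu')^{s_2}$ on $L^p$. We choose the best signs and
sum over $\Lambda$. Then $\Pi_\mu T\Pi_{\mu'}$ has norm
$O(\min(\mu/\mu',\mu'/\mu))$, so $T$ is bounded on $B^0_{p,p_1}$.

\emph{Sobolev spaces.} We follow \cite{SSS}. Let $m=-(n-1)/2$ and let $f$ be an
atom of the Hardy space $\mathcal H^1$. That is, $f$ is supported in a ball
$B(y_0,\rho)$, $\int f=0$ and $\|f\|\le\rho^{-n/2}$. We construct a set $E$ with
\begin{equation}\label{eq:exc}
\|Tf\|_{L^1(E)}\le C,\qquad
\operatorname{d}(x;x',\omega)\ge\rho\quad\text{for }x\notin E,\
x'\in B(y_0,\rho),\ |\omega|=1.
\end{equation}
Let $A$ be a large constant. If $\rho\ge1$, take $E=B(y_0,A\rho)$, and use the
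$L^2$ bound and $|y^*-y|\le R$. If $\rho<1$, take
\[
E=\{x:\ \operatorname{d}(x;y_0,\omega)\le A\rho\text{ for some }\omega\}.
\]
By \eqref{eq:geom},
$\operatorname{d}(x;y_0,\omega)\le C(\operatorname{d}(x;x',\omega)+2\rho)$, which
gives the second property. Again by \eqref{eq:geom}, $E$ is covered by the sets
$\{\operatorname{d}(x;y_0,\omega')\le CA\rho\}$, with $\omega'$ in a
$\rho^{1/2}$-net of the sphere. There are $O(\rho^{-(n-1)/2})$ of them, each of
measure $O(\rho^{(n+1)/2})$, so $|E|\le C\rho$. Splitting the Fourier integral at
$|\xi|=1/\rho$ gives $\|f\|_{H^m}\le C\rho^{-1/2}$. Hence
$\|Tf\|_{L^1(E)}\le C|E|^{1/2}\|f\|_{H^m}\le C$.

From \eqref{eq:kernel} and $\int f=0$ we get
$\|T_\Lambda f\|_{L^1}\le C\Lambda\rho$. From \eqref{eq:kernel} and \eqref{eq:exc}
we get $\|T_\Lambda f\|_{L^1(\R^n\setminus E)}\le C(\Lambda\rho)^{-1}$. Summing
over $\Lambda$ shows that $T$ maps $\mathcal H^1$ to $L^1$.

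Finally, replace $\lambda^m$ in \eqref{eq:packet} by $\lambda^{-\zeta(n-1)/2}$,
$0\le\Re\zeta\le1$. The imaginary power can be included in a profile, whose bounds
then grow polynomially in $\Im\zeta$. Analytic interpolation between $L^2\to L^2$
and $\mathcal H^1\to L^1$ \cite{FS} gives the result for $1<p\le2$. Duality gives
it for $p>2$.
\end{proof}

We now follow a packet through the slabs. Whenever rays are concerned, $b$ and
$c$ denote the homogeneous extensions of these symbols from $|\xi|\ge1$ to
$\xi\ne0$. To a slab of thickness $\Delta$ with symbol in $\A$ we attach the map
$\kappa:(y,\eta)\mapsto(y',\eta')$ defined by
\begin{equation}\label{eq:ray}
y=y'+\Delta\d_\xi b(y',\eta),\qquad\eta'=\eta+\Delta\d_xb(y',\eta).
\end{equation}
\begin{lemma}\label{lem:rays}
There is $R\ge1$ such that every composition of maps \eqref{eq:ray}, with small
enough thicknesses of sum at most $Z$, is $R$-admissible.
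\end{lemma}
\begin{proof}
By the contraction principle, the first equation can be solved for $y'$ and the
second for $\eta$. So $\kappa$ is a homogeneous diffeomorphism. The function
$S=y'\cdot\eta+\Delta b(y',\eta)$ satisfies $dS=\eta'\cdot dy'+y\cdot d\eta$, and
$S=y\cdot\eta$ by Euler's identity. Thus $\eta'\cdot dy'=\eta\cdot dy$. We have
$|y'-y|\le C\Delta$ and $|\eta'-\eta|\le C\Delta|\eta|$. The differentials of
$\kappa^{\pm1}$ have norm at most $1+C\Delta$ for the metric
$|dy|^2+|d\eta|^2/|\eta|^2$. It remains to use $\prod(1+C\Delta_k)\le e^{CZ}$.
\end{proof}

Fix $\psi\in C_c^\infty(\R^n\setminus0)$ with $0\le\psi\le1$ and $\psi=1$ for
$(2R)^{-1}\le|\xi|\le2R$. Put $\psi_\lambda(\xi)=\psi(\xi/\lambda)$. We take
$\lambda\ge\lambda_0\ge1$, with $\lambda_0$ so large that $\psi_\lambda=0$ for
$|\xi|\le1$. Let $R^{-1}\le|\omega|\le R$. For $q\in S^m$ we have
\begin{equation}\label{eq:psido}
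\begin{gathered}
\Op(\psi_\lambda q)P^\lambda_{y,\lambda\omega}
=\lambda^mP^\lambda_{y,\lambda\omega}\Op(\tilde q),\\
\tilde q(X,\Xi)=\lambda^{-m}(\psi_\lambda q)
(y+\lambda^{-1/2}X,\lambda\omega+\lambda^{1/2}\Xi),
\end{gathered}
\end{equation}
and $(\lambda\d_\lambda)^l\tilde q$ is bounded in $\T^l$. There is an exact formula
of the same kind for a slab.

\begin{lemma}\label{lem:conj}
Let $a\in\A$ and $(y',\omega')=\kappa(y,\omega)$. Then
\[
\Op(e^{-\Delta\psi_\lambda a})P^\lambda_{y,\lambda\omega}
=P^\lambda_{y',\lambda\omega'}\Op(e^{-\Delta\alpha}),
\]
where $\alpha$ has Property $(H_0)$ uniformly in all the parameters. Moreover
$\Re\alpha(0)=\lambda c(y',\omega)+O(1)$, and
$(1+\lambda c(y',\omega))^{-1}(\lambda\d_\lambda)^l\alpha$ is bounded in $\T^{l+2}$
for each $l$.
\end{lemma}
\begin{proof}
Put $\eta=\lambda\omega$, $x=y'+\lambda^{-1/2}X$ and $\xi=\eta+\lambda^{1/2}\Xi$.
The left-hand side, applied to $v$, equals
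\[
\lambda^{n/4}\int\exp[i(x-y)\cdot\xi-\Delta(\psi_\lambda a)(x,\xi)]\,
\hat v(\Xi)\,\dslash\Xi .
\]
By \eqref{eq:ray},
$(x-y)\cdot\xi=\eta'\cdot(x-y')+X\cdot\Xi-\Delta\ell(x,\xi)$, where
\[
\ell(x,\xi)=\d_\xi b(y',\eta)\cdot\xi+\d_xb(y',\eta)\cdot(x-y').
\]
This proves the formula, with $\alpha(X,\Xi)=(\psi_\lambda a+i\ell)(x,\xi)$.

The contribution of $a^\flat$ to $\alpha$ is of the form $\tilde q$ in
\eqref{eq:psido}, with $m=0$. By Euler's identity, $\ell$ is the first-order Taylor
polynomial of $b$ at $(y',\eta)$. By homogeneity, the rest of $\alpha$ is
$\lambda g(\lambda^{-1/2}w)$, $w=(X,\Xi)$, where
\[
g(w)=\big(\psi(c-ib)\big)\big((y',\omega)+w\big)
+ib(y',\omega)+i\nabla b(y',\omega)\cdot w
\]
does not depend on $\lambda$. We have $\Re g\ge0$, the function $\Im g$ vanishes to
second order at $0$, and the derivatives of $g$ of positive order are bounded. This
gives $(H_0)$. Finally,
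\[
\lambda g(\lambda^{-1/2}w)=\lambda c(y',\omega)
+\lambda^{1/2}\nabla c(y',\omega)\cdot w
+\sum_{|\gamma|=2}w^\gamma g_\gamma(\lambda^{-1/2}w),
\]
with $g_\gamma$ bounded in $\T^0$. Since
$|\nabla c(y',\omega)|^2\le Cc(y',\omega)$, the remaining assertions follow.
\end{proof}

We can now prove stability. One pseudodifferential factor is allowed in the
product; it will carry the local error in Section~\ref{sec:4}.
\begin{theorem}\label{th:stab}
There is $\Delta_*>0$, depending only on $n$, $Z$ and the $K_M$, with the following
property. For $s,m\in\R$ there are $C$ and $M$ such that
\[
\|\B_N\cdots\B_1\|_{(s+m+s_p,s)}\le C|q|_{m,M}
\]
whenever one factor is $\B_{k_0}=\Op(q)$, $q\in S^m$, and the others are
$\B_k=\Op(e^{-\Delta_ka_k})$ with $a_k\in\A$, $0<\Delta_k\le\Delta_*$ and
$\sum\Delta_k\le Z$. The constants do not depend on $N$.
\end{theorem}
\begin{proof}
A seminorm on $S^m$ that is bounded on bounded sets is continuous. So it suffices to
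find a uniform bound for $q$ in a bounded set. For $k\ne k_0$, let $\kappa_k$ be the
map \eqref{eq:ray}, $\B_k^\lambda=\Op(e^{-\Delta_k\psi_\lambda a_k})$ and
$\tau_k=\Delta_k$. For $k=k_0$, let $\kappa_k$ be the identity,
$\B_k^\lambda=\Op(\psi_\lambda q)$, $\tau_k=1$, $\Delta_k=0$ and $a_k=0$.

\emph{Decomposition of the identity.} Choose $\phi$ with $\hat\phi\in C_c^\infty$ and
$\|\hat\phi\|=1$. Let $\phi_\lambda=(1-\chi(\lambda/\lambda_0))\phi$. The packet
operator $T_0$ of order $0$ with $\kappa$ the identity and $v=v'=\phi_{|\eta|}$ is the
Fourier multiplier with symbol
\[
\vartheta(\xi)=\int|\eta|^{-n/2}\,
\big|\hat\phi_{|\eta|}(|\eta|^{-1/2}(\xi-\eta))\big|^2d\eta .
\]
For large $\xi$, the substitution $\eta=\xi+|\xi|^{1/2}\nu$ turns this into
$\int h^{-n}|\hat\phi(-\nu/h)|^2d\nu$, where $\nu$ stays bounded and
$h^2=\big|\xi/|\xi|+|\xi|^{-1/2}\nu\big|$. Hence $\vartheta-1\in S^{-1/2}$, and
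\[
I=T_0\vartheta_1(D)+\vartheta_0(D),\qquad\vartheta_1\in S^0,\quad
\vartheta_0\in C_c^\infty .
\]

\emph{A parametrix.} For $0\le j\le k\le N$, with $\lambda=|\eta|$, define
\[
T_{k,j}f=\iint\big(f,P^\lambda_{y,\eta}\phi_\lambda\big)\;u_k\ dy\,d\eta,\qquad
u_k=\B_k^\lambda\cdots\B_{j+1}^\lambda P^\lambda_{y,\eta}\phi_\lambda .
\]
Put $(y_i,\lambda\omega_i)=\kappa_i\circ\dots\circ\kappa_{j+1}(y,\eta)$. Let
$m_{k,j}=m$ if $j<k_0\le k$, and $m_{k,j}=0$ otherwise. By Lemma~\ref{lem:conj} and
\eqref{eq:psido},
\[
u_k=\lambda^{m_{k,j}}P^\lambda_{y_k,\lambda\omega_k}v_k,
\]
where $v_k$ is the image of $\phi_\lambda$ under a product of the type in
Proposition~\ref{prop:decay}. We choose $\Delta_*$ so that this proposition and
Lemma~\ref{lem:rays} apply. Up to $O(1)$, the damping parameter is
\begin{equation}\label{eq:Gamma}
\Gamma=\lambda\sum_{j<i\le k}\Delta_i\,c_i(y_i,\omega_{i-1}).
\end{equation}
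Apply $(\lambda\d_\lambda)^l$ to $v_k$, with $y$ and $\eta/|\eta|$ fixed. We obtain a
linear combination of such products with at most $l+1$ exceptional factors. By
Lemma~\ref{lem:conj} we can normalize their amplitudes to be bounded in $\T^{3l}$,
with coefficients of total size at most
\[
C\Big(1+\sum_{j<i\le k}\Delta_i\big(1+\lambda c_i(y_i,\omega_{i-1})\big)\Big)^l
\le C(1+\Gamma)^l .
\]
Proposition~\ref{prop:decay} absorbs this growth:
\begin{equation}\label{eq:profile}
(\lambda\d_\lambda)^lv_k=O\big((1+\Gamma)^{-J}\big)\quad\text{in }\Sch,
\qquad l,J\in\N .
\end{equation}
Thus $T_{k,j}$ is a packet operator of order $m_{k,j}$, uniformly. Set
$V_{k,j}=T_{k,j}\vartheta_1(D)+\vartheta_0(D)$. Then $V_{j,j}=I$, and
$\|V_{k,j}\|_{(s+m_{k,j}+s_p,s)}\le C$ by Proposition~\ref{prop:packet}.

\emph{The remainder.} For $j<k$ let $\mathcal R_{k,j}=\B_kV_{k-1,j}-V_{k,j}$. We claim
that
\begin{equation}\label{eq:rem}
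\|\mathcal R_{k,j}\|_{(s_1,s_2)}\le C\tau_k\qquad\text{for all }s_1,s_2 .
\end{equation}
The derivatives $\d_x^\mu\d_\xi^\nu$ of the symbols of $(\B_k-I)/\tau_k$ and
$(\B_k^\lambda-I)/\tau_k$ are $O(\jp\xi^{1+|m|+|\mu|})$. So these operators, and their
conjugates by translations, are equicontinuous on $\Sch$. Moreover,
$\B_k-\B_k^\lambda$ annihilates functions with spectrum in $\{\psi_\lambda=1\}$. The
packet $u_{k-1}$ becomes such a function if we multiply $\hat v_{k-1}(\Xi)$ by
$\chi(4R\lambda^{-1/2}\Xi)$, and this changes $v_{k-1}$ by $O(\lambda^{-\infty})$ in
$\Sch$. As $|y_{k-1}-y|\le R$, we obtain
\[
|\d_x^\mu(\B_k-\B_k^\lambda)u_{k-1}(x)|\le C\tau_k\lambda^{-J}\jp{x-y}^{-J}.
\]
It follows that the kernel of $\B_kT_{k-1,j}-T_{k,j}$ is $O(\tau_k\jp{x-x'}^{-J})$,
together with all its derivatives. The same is true of the kernel of
$(\B_k-I)\vartheta_0(D)$. This proves \eqref{eq:rem}.

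\emph{Conclusion.} All these operators preserve $\Sch$. With
$Y_j=\B_N\cdots\B_{j+1}$ and $Y_N=I$, a telescoping sum gives
\begin{equation}\label{eq:volterra}
Y_j=V_{N,j}+\sum_{k>j}Y_k\mathcal R_{k,j}.
\end{equation}
So the numbers $n_j=\|Y_j\|_{(s+m_{N,j}+s_p,s)}$ satisfy
$n_j\le C+C\sum_{k>j}\tau_kn_k$. Descending induction yields
$n_j\le C\prod_{k>j}(1+C\tau_k)\le Ce^{C(Z+1)}$.
\end{proof}

\section{The error of the Ansatz. Convergence in Sobolev and Besov spaces}
\label{sec:4}
The difference $a_\P-a$ need not be small; only its primitive $F$ is. We therefore
correct the Ansatz by the factor $e^F$ at frequencies below $1/\eps$, where
$\eps=\eps_M(\P)$. For $z_{k-1}\le t\le z_k$ put
\begin{gather*}
g_k=e^{-\Delta_ka_k},\qquad f_k=\chi(\eps\xi)e^{F(z_k)},\\
e_k(t)=\chi(\eps\xi)\exp[F(t)-(t-z_{k-1})a_k],
\end{gather*}
and let $f_0=\chi(\eps\xi)$. Then
\begin{equation}\label{eq:ek}
\d_te_k=-a(t)e_k,\qquad e_k(z_{k-1})=f_{k-1},\qquad e_k(z_k)=f_kg_k .
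\end{equation}
We decrease $\Delta_*$ so that $\Delta_*|\d_xb|\le|\xi|/4$ for $|\xi|\ge1$ and all
symbols in $\A$.

\begin{lemma}\label{lem:cons}
For every $M'$ there are $M$ and $C$ such that the following holds if
$\Delta_\P\le\Delta_*$ and $\eps=\eps_M(\P)\le1$. The symbols $\rho_k(t)$ and $\rho_k'$
defined by
\[
\rho_k(t)=a(t)\,\#\,e_k(t)-a(t)e_k(t),\qquad
\Op(f_k)\G_k-\Op(f_kg_k)=\Delta_k\Op(\rho_k')
\]
belong to $S^1$, and
$|f_k-1|_{1,M'}+|\rho_k(t)|_{1,M'}+|\rho_k'|_{1,M'}\le C\eps$.
\end{lemma}
\begin{proof}
Let $|h|_{1,M}\le C\eps$. On $|\xi|\le8/\eps$ the functions $e^{th}$, $0\le t\le1$,
satisfy the estimates of $S^0$ up to order $M$, uniformly, and
$e^h-1=h\int_0^1e^{th}dt$. Also $|1-\chi(\eps\xi)|_{1,M}\le C\eps$. Hence
\[
|f_k-1|_{1,M}+|e_k(t)-1|_{1,M}\le C\eps .
\]
The bilinear map $(q,q')\mapsto q\,\#\,q'-qq'$ is continuous from $S^1\times S^1$ to
$S^1$, and it vanishes when one argument is constant. For large $M$ this gives the
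bound on $\rho_k$.

Write $g_k=1+\Delta_k(q'+q'')$, with $q'=\chi(\eps\xi/4)(g_k-1)/\Delta_k$. As
$\Delta_k\le\eps$, the symbol $q'$ is bounded in $S^1$. Its contribution
$f_k\,\#\,q'-f_kq'$ to $\rho_k'$ is estimated as before. The rest is
\[
q''=-(1-\chi(\eps\xi/4))\int_0^1a_ke^{-t\Delta_ka_k}dt,
\]
and $f_kq''=0$. Its contribution to $\rho_k'$ is
\[
\iint e^{i(x-y)\cdot(\zeta-\xi)}f_k(x,\zeta)\,q''(y,\xi)\,\dslash\zeta\,dy .
\]
Here $|\zeta|\le2/\eps\le|\xi|/2$. The real phase
$y\cdot(\xi-\zeta)+t\Delta_kb_k(y,\xi)$ thus has a gradient in $y$ of length at least
$|\xi|/4$, and its higher derivatives are $O(|\xi|)$. By Landau's inequality, each
$y$-derivative of $e^{-t\Delta_kc_k}$ costs at most $|\xi|^{1/2}$. So each integration
by parts in $y$ gains $|\xi|^{-1/2}$, while integrations by parts in $\zeta$ give decay
in $x-y$. For large $M$ the integral and its derivatives up to order $M'$ are therefore
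$O(|\xi|^{-J})$ for every $J$. They vanish for $|\xi|\le4/\eps$, and the bound follows.
\end{proof}

\begin{theorem}\label{th:main}
Let $a$ satisfy Assumption~\ref{as:1}. Let $\E^s$ be $H^{s,p}$ with $1<p<\infty$, or
$B^s_{p,p_1}$ with $1\le p,p_1\le\infty$, and let $s\in\R$. There are $M$ and $C$ such
that, for every $z\le Z$ and every scheme $\P$ on $[0,z]$ with $\Delta_\P\le\Delta_*$,
\[
\|\W_\P-U(z,0)\|_{(s+s_p+r,\,s)}\le C\,\eps_M(\P)^r,\qquad0\le r\le1 .
\]
If $\Sch$ is dense in $\E^s$, then also $(\W_\P-U(z,0))u\to0$ in $\E^s$ as
$\eps_M(\P)\to0$, uniformly in $z$, for each $u\in\E^{s+s_p}$.
\end{theorem}
\begin{proof}
Assume first that $\eps=\eps_M(\P)\le1$. For $u\in\Sch$, \eqref{eq:ek} gives
\[
(\d_t+a(t,x,D_x))\Op(e_k(t))\W_{k-1}u=\Op(\rho_k(t))\W_{k-1}u .
\]
By Duhamel's formula on the $k$th slab,
\begin{multline*}
\Op(f_k)\W_k=U(z_k,z_{k-1})\Op(f_{k-1})\W_{k-1}\\
+\Big(\int_{z_{k-1}}^{z_k}U(z_k,t)\Op(\rho_k(t))\,dt
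+\Delta_k\Op(\rho_k')\Big)\W_{k-1}.
\end{multline*}
We apply $U(z,z_k)$ and sum over $k$:
\begin{multline}\label{eq:error}
\W_\P-U(z,0)=\Op(1-f_N)\W_N+U(z,0)\Op(f_0-1)\\
+\sum_{k=1}^N\Big(\int_{z_{k-1}}^{z_k}U(z,t)\Op(\rho_k(t))\,dt
+\Delta_kU(z,z_k)\Op(\rho_k')\Big)\W_{k-1}.
\end{multline}
Take first $\E^s=H^s$. There $U$ is bounded by the energy estimate, and $\W_k$ by
Theorem~\ref{th:stab}. So Lemma~\ref{lem:cons} proves the case $r=1$ in this scale.

Apply this case to averaged schemes on $[t,z]$. By Lemma~\ref{lem:quad}, for
$v\in\Sch$ the function $U(z,t)v$ is a limit in $L^2$ of products of thin-slab
propagators applied to $v$. We may therefore pass to the limit in
Theorem~\ref{th:stab}, in any of the scales $\E^s$. For some $M'$,
\begin{equation}\label{eq:mixed}
\|U(z,t)\Op(q)\W_k\|_{(s+m+s_p,s)}\le C|q|_{m,M'},\qquad z_k\le t\le z .
\end{equation}
The loss $s_p$ occurs only once here. With $m=1$, \eqref{eq:error} and
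Lemma~\ref{lem:cons} now give the case $r=1$ in general. With $m=0$ and $q=1$,
\eqref{eq:mixed} bounds $\W_\P$ and $U(z,0)$ separately, whatever the size of $\eps$.
This gives the case $r=0$, and also every $r$ if $\eps>1$.

For $0<r<1$ and $\eps\le1$, apply the cases $r=1$ and $r=0$ to $\chi(\eps D)u$ and
$(1-\chi(\eps D))u$ respectively. We conclude because $\eps^{1-r}\chi(\eps\xi)$ is
bounded in $S^{r-1}$ and $\eps^{-r}(1-\chi(\eps\xi))$ is bounded in $S^r$. The last
assertion follows by density.
\end{proof}

Together with Lemma~\ref{lem:quad} this gives
\begin{corollary}\label{cor:rates}
For $0\le r\le1$, the norm $\|\W_\P-U(z,0)\|_{(s+s_p+r,s)}$ is $O(\Delta_\P^r)$ for
averaged schemes. It is $O(\Delta_\P^{\theta r})$ for frozen schemes if $a$ has bounded
$1/\theta$-variation.
\end{corollary}

\begin{remark}
Averaged schemes still converge if the functions
$\mu_M(z)=|b(z)|_{1,M}+|c(z)|_{1,M}+|a^\flat(z)|_{0,M}$ are only integrable. Let
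$\mu=1+\sum_M2^{-M}\mu_M/(1+\|\mu_M\|_{L^1})$ and take $\int_0^z\mu$ as the new
variable. The symbol becomes $a/\mu$, which satisfies Assumption~\ref{as:1}, and the
averaged Ansatz is unchanged. So the corollary holds with $\Delta_\P$ replaced by
$\max_k\int_{z_{k-1}}^{z_k}\mu$.
\end{remark}

When every ray is damped, the decay in \eqref{eq:profile} removes the loss.
\begin{proposition}\label{prop:damped}
Suppose that for some $\gamma_0>0$ every solution of $\dot x=-\d_\xi b$,
$\dot\xi=\d_xb$ satisfies $\int_0^zc(t,x(t),\xi(t))\,dt\ge\gamma_0|\xi(0)|$. Then for
all $s,s'\in\R$ there are $M$ and $C$ such that
$\|\W_\P-U(z,0)\|_{(s',s)}\le C\eps_M(\P)$ when $\eps_M(\P)$ is small enough.
\end{proposition}
\begin{proof}
Take a ray with $|\xi(0)|=1$; it is Lipschitz in $t$, uniformly. The principal part of
$F$ is $\lim_{\lambda\to\infty}\lambda^{-1}F(t,x,\lambda\xi)$, so its derivatives of
order at most $2$ are $O(\eps_2(\P))$ on the ray. Integrating by parts in $t$, we see
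that the primitives of $\nabla(b_\P-b)$ and $c_\P-c$ along the ray are
$O(\eps_2(\P))$. By Gronwall's lemma, the ray of $b_\P$ with the same origin stays
within $O(\eps_2(\P))$ of it. The map \eqref{eq:ray} differs from the flow of $b_k$
over the slab by $O(\Delta_k^2)$, so the same holds for the discrete ray. Hence, for
$j=0$ and $k=N$, \eqref{eq:Gamma} satisfies $\Gamma\ge\gamma_0\lambda/2$ if
$\eps_2(\P)$ is small.

By \eqref{eq:profile}, $T_{N,0}$ is then a packet operator of every order. By
\eqref{eq:rem} and \eqref{eq:volterra}, the bound of Theorem~\ref{th:stab} holds in
every norm $\|\cdot\|_{(s',s)}$ when the slabs form such a scheme. Each operator
$U(z,t)\Op(q)\W_k$ occurring in \eqref{eq:error} is a limit of products of this kind.
Indeed, use $\P$ up to $z_k$, the zero symbol on $[z_k,t]$, and a fine averaged scheme
on $[t,z]$. Since $t-z_k\le\Delta_\P$, the resulting scheme has
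$\eps_2\le C\eps_2(\P)$. We conclude with Lemma~\ref{lem:cons}.
\end{proof}

\section{Optimality of the loss and of the convergence rate}\label{sec:5}
If $a$ does not depend on $z$, the frozen and averaged schemes coincide. We then take
$z_k=k\Delta$, $\Delta=Z/N$, so that $\W_k=\G^k$ with $\G=\Op(e^{-\Delta a})$, and we
write $U(z)=U(z,0)$. We first show that no smoothness of the data gives an order above
$1$.

\begin{lemma}\label{lem:sat}
Let $a$ be independent of $z$, with $a\,\#\,a\ne a^2$. There are $u,v\in\Sch$ such that
$\max_{k\le N}|((\G^k-U(z_k))u,v)|\ge\Delta/C$ for small $\Delta$.
\end{lemma}
\begin{proof}
Let $B=\Op(a^2-a\,\#\,a)$ and choose $u,v$ with $(Bu,v)\ne0$. Given $s$, Taylor's
formula and the Calder\'on--Vaillancourt theorem show that, for $s'$ large,
\[
\G-I=O(\Delta),\qquad\G-U(\Delta)=\tfrac12\Delta^2B+O(\Delta^3)
\qquad\text{in }L(H^{s'},H^s).
\]
By stability, $\G^ju=u+O(j\Delta)$ in every $H^s$. Also $U(t)=I+O(t)$ in
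$L(H^{s+1},H^s)$. From
$\G^k-U(z_k)=\sum_{j<k}U(z_{k-1-j})(\G-U(\Delta))\G^j$ we thus obtain
\[
((\G^k-U(z_k))u,v)=\tfrac12\Delta z_k\big((Bu,v)+O(z_k)\big).
\]
Take $z_k$ close to a small fixed positive number.
\end{proof}

For the other lower bounds we use the classical focusing waves. Fix
$0\le\varphi\in C_c^\infty((1,2))$, $\varphi\ne0$, and for large $\lambda$ put
\[
h_{t,\tau}(x)=\int\exp[i(tx\cdot\xi+\tau|\xi|)]\,\varphi(|\xi|/\lambda)\,\dslash\xi,
\]
with $t$ in a compact subset of $(0,\infty)$ and $\tau$ bounded. On these functions and
their differences, the norm of $\E^s$ is comparable to $\lambda^s\|\cdot\|_{L^p}$. If
$|\tau|\gtrsim1$, stationary phase on the sphere gives the standard bound
$|h_{t,\tau}(x)|\le C\lambda^{(n+1)/2}(1+\lambda\,|\,t|x|-|\tau|\,|)^{-J}$. So
\begin{equation}\label{eq:upper}
\|h_{t,0}\|_{L^p}\le C\lambda^{n-n/p},\qquad
\|h_{t,\tau}\|_{L^p}\le C\lambda^{(n+1)/2-1/p}\quad\text{if }|\tau|\gtrsim1 .
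\end{equation}
The two exponents differ by $s_p$, and the first is the larger one if $p\ge2$.

\begin{lemma}\label{lem:lower}
Let $h=h_{t,\tau}-h_{t',\tau'}$, $\delta=|\tau/t-\tau'/t'|$ and $\lambda\delta\ge1$. If
$\tau=0$, then $\|h\|_{L^p}\gtrsim\lambda^{n-n/p}$. If $|\tau|,|\tau'|\gtrsim1$ and
$p\le2$, then $\|h\|_{L^p}\gtrsim\lambda^{(n+1)/2-1/p}$.
\end{lemma}
\begin{proof}
In the first case
$\Re h(0)=\int(1-\cos(\tau'|\xi|))\varphi(|\xi|/\lambda)\,\dslash\xi\gtrsim\lambda^n$,
and Bernstein's inequality applies. In the second case,
$\hat h_{t,\tau}=t^{-n}e^{i\tau|\xi|/t}\varphi(|\xi|/(t\lambda))$ gives
\[
|\hat h(\xi)|\ge t^{-n}\varphi(|\xi|/(t\lambda))\,|\sin(\delta|\xi|)| .
\]
So $\|h\|^2\gtrsim\lambda^n$. We conclude from
$\|h\|^2\le\|h\|_{L^p}^p\|h\|_{L^\infty}^{2-p}$ and
$\|h\|_{L^\infty}\le C\lambda^{(n+1)/2}$.
\end{proof}

Let $[\xi]$ be a smooth real function equal to $|\xi|$ for $|\xi|\ge1$.
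\begin{theorem}\label{th:sharp}
Let $a=-i\big([\xi]+\chi(x/A)\,x\cdot\xi\big)$ with $A=2e^Z$. In each of the scales
$\E^s$, for all $s,r\in\R$ and small $\Delta=Z/N$, the error
\[
\max_{k\le N}\|\W_k-U(z_k)\|_{(s+s_p+r,\,s)}
\]
is infinite if $r<0$, and is comparable to $\Delta^{\min(r,1)}$ if $r\ge0$.
\end{theorem}
\begin{proof}
The upper bound is Corollary~\ref{cor:rates}. At $x=0$ the symbol $a\,\#\,a-a^2$ equals
$i|\xi|+O(1)$. So Lemma~\ref{lem:sat} gives the lower bound for $r\ge1$.

Let $r<1$. Put $t_*=e^Z$ if $p\ge2$ and $t_*=1$ if $p<2$. Let $u_t=h_{t,t-t_*}$ for
$1\le t\le e^Z$. We have
\[
\G u_t(x)=(e^{i\Delta|D|}u_t)\big(x+\Delta\chi(x/A)x\big)
=u_{(1+\Delta)t}\Big(\frac{1+\Delta\chi(x/A)}{1+\Delta}\,x\Big)
\]
and
\[
(\d_z+a(x,D_x))u_{e^z}=(1-\chi(x/A))\,x\cdot\nabla u_{e^z}.
\]
Where $t|x|\ge A$, the phase of $u_t$ is not stationary, so that $u_t$ and its
derivatives are $O(\lambda^{-J}\jp x^{-J})$. Hence, in $\Sch$,
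\[
\G u_t-u_{(1+\Delta)t}=O(\Delta\lambda^{-\infty}),\qquad
(\d_z+a(x,D_x))u_{e^z}=O(\lambda^{-\infty}).
\]
Put $t_N=(1+\Delta)^N$. The uniform bounds \eqref{eq:mixed} give
\[
(U(Z)-\W_N)u_1=u_{e^Z}-u_{t_N}+O(\lambda^{-\infty})\quad\text{in }\E^s,
\]
uniformly in $N$. Lemma~\ref{lem:lower} applies with $\delta=t_*(t_N^{-1}-e^{-Z})$,
which is comparable to $\Delta$. The norm of $u_1$ is bounded by \eqref{eq:upper}. We
obtain
\[
\|\W_N-U(Z)\|_{(s+s_p+r,s)}\gtrsim\lambda^{-r}\qquad\text{for all }\lambda\ge1/\delta .
\]
Take $\lambda=1/\delta$ if $r\ge0$, and let $\lambda\to\infty$ if $r<0$.
\end{proof}

Thus the term $\Delta_\P$ in $\eps_M(\P)$ is necessary. So is the quadrature error, and
the order $\theta r$ in Corollary~\ref{cor:rates} cannot be raised either.
\begin{proposition}
Let $Z=1$ and $0<\theta<1$. There is a symbol of class $\mathscr C^{0,\theta}$ in $z$
whose frozen schemes with constant step $\Delta=2^{-l}$ satisfy, for $0\le r\le1$ and
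large $l$,
\[
\|\W_\P-U(1,0)\|_{(s+s_p+r,s)}\gtrsim\Delta^{\theta r}.
\]
\end{proposition}
\begin{proof}
Take $a=-i\gamma(z)[\xi]$, with the Weierstrass function
$\gamma(z)=1+\sum_{j\ge0}2^{-j\theta}\cos(2\pi2^jz)$. Its integral over $[0,1]$ is $1$.
Its Riemann sum is $1+\delta$, where $\delta=\sum_{j\ge l}2^{-j\theta}$ is comparable to
$\Delta^\theta$. So $U(1,0)=e^{i[D]}$ and $\W_\P=e^{i(1+\delta)[D]}$. Apply both
operators to $h_{1,-1}$ if $p\ge2$ and to $h_{1,0}$ if $p<2$, with $\lambda=1/\delta$.
Lemma~\ref{lem:lower} and \eqref{eq:upper} give the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF}
A.~C\'ordoba and C.~Fefferman.
Wave packets and Fourier integral operators.
{\em Comm. Part. Diff. Eqs.}, 3:979--1005, 1978.

\bibitem{FS}
C.~Fefferman and E.~M. Stein.
$H^p$ spaces of several variables.
{\em Acta Math.}, 129:137--193, 1972.

\bibitem{Ho}
L.~H\"ormander.
{\em The analysis of linear partial differential operators}, volume III.
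Springer-Verlag, 1985.

\bibitem{ILR}
H.~Isozaki and J.~Le Rousseau.
Pseudodifferential multi-product representation of the solution operator of a
parabolic equation.
{\em Comm. Part. Diff. Eqs.}, 34(7), 2009. arXiv:0801.3838.

\bibitem{KT}
H.~Kumano-go and K.~Taniguchi.
Fourier integral operators of multi-phase and the fundamental solution for a
hyperbolic system.
{\em Funkcialaj Ekvacioj}, 22:161--196, 1979.

\bibitem{LR06}
J.~Le Rousseau.
Fourier-integral-operator approximation of solutions to first-order hyperbolic
pseudodifferential equations I: convergence in Sobolev spaces.
{\em Comm. Part. Diff. Eqs.}, 31:867--906, 2006. arXiv:math/0501101.

\bibitem{LR07}
J.~Le Rousseau.
On the convergence of some products of Fourier integral operators.
{\em Asymptotic Anal.}, 51:189--207, 2007.

\bibitem{LRsys}
J.~Le Rousseau.
Fourier-integral-operator product representation of solutions to first-order
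symmetrizable hyperbolic systems. HAL, hal-00194089.

\bibitem{LRH}
J.~Le Rousseau and G.~H\"ormann.
Fourier-integral-operator approximation of solutions to first-order hyperbolic
pseudodifferential equations II: microlocal analysis.
{\em J. Math. Pures Appl.}, 86:403--426, 2006.

\bibitem{Ni}
F.~Nicola.
Convergence in $L^p$ for Feynman path integrals.
{\em Adv. Math.}, 294:384--409, 2016.

\bibitem{NR}
F.~Nicola and L.~Rodino.
{\em Global pseudo-differential calculus on Euclidean spaces}.
Birkh\"auser, Basel, 2010.

\bibitem{Ru}
M.~Ruzhansky.
{\em Regularity theory of Fourier integral operators with complex phases and
singularities of affine fibrations}.
CWI Tract 131, Amsterdam, 2001.

\bibitem{SSS}
A.~Seeger, C.~D. Sogge, and E.~M. Stein.
Regularity properties of Fourier integral operators.
{\em Ann. of Math.}, 134:231--251, 1991.

\bibitem{Sm}
H.~F. Smith.
A parametrix construction for wave equations with $C^{1,1}$ coefficients.
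{\em Ann. Inst. Fourier}, 48:797--835, 1998.

\bibitem{Ta}
D.~Tataru.
Phase space transforms and microlocal analysis.
In {\em Phase space analysis of partial differential equations}, volume II.
Scuola Normale Superiore, Pisa, 2004.

\bibitem{Tr}
H.~Triebel.
{\em Theory of function spaces}, volumes I and II.
Birkh\"auser, Basel, 1983 and 1992.

\end{thebibliography}

\end{document}
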